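\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand*{\dd}[1]{\,{\rm d}#1}
\newcommand*{\avg}[1]{\langle {#1} \rangle}
\newcommand*{\tn}[1]{{|\!|\!|}{#1}{|\!|\!|}}

\title{Zeroes of Rademacher Taylor series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorems of Nazarov, Nishry and
Sodin on the number and the angular distribution of zeroes of entire functions
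whose Taylor coefficients carry random signs.

These theorems rest on the logarithmic integrability of Rademacher Fourier
series. We prove it from scratch by a counting argument, which also lowers the
exponent in that estimate from $6$ to the optimal value $2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the zeroes of the random entire function
\[
F(z)=\sum_{k\ge 0}\xi_k a_k z^k .
\]
The signs $\xi_k=\pm1$ are independent and equiprobable, and are defined on a
probability space $(\Omega,\cP)$ with expectation $\cE$. The complex numbers
$a_k$ are fixed, infinitely many of them are non-zero, and $|a_k|^{1/k}\to0$.

The study of these zeroes goes back to Littlewood and Offord~\cite{LO}. Their
asymptotic distribution for arbitrary $a_k$ was found by Nazarov, Nishry and
Sodin~\cite{NNS2}. We reprove both theorems of that paper in full, together
with the estimate from~\cite{NNS1} on which they depend. Beyond basic analysis
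and probability, we quote only the Marcinkiewicz--Zygmund inequality for sums
of independent random variables.

\subsection{The error term in Jensen's formula}

Let
\[
\sigma_F(r)=\Bigl(\sum_{k\ge0}|a_k|^2r^{2k}\Bigr)^{1/2},\qquad
s_F(r)=\frac{{\rm d}\log\sigma_F(r)}{{\rm d}\log r},
\]
and let $n_F(r)$ be the number of zeroes of $F$ in $\{|z|\le r\}$. Zeroes are
always counted with multiplicities. We write $m$ for the normalized Lebesgue
measure on $\bT=\bR/2\pi\bZ$, $\avg{g}$ for $\int_\bT g\dd m$, and $\|g\|_p$ for
the norm in $L^p(m)$. If $a_0=1$, Jensen's formula reads
\[
\int_0^r\frac{n_F(x)-s_F(x)}{x}\dd x=\avg{\log|f|},\qquad
f(\theta)=\frac{F(re^{\ii\theta})}{\sigma_F(r)} .
\]
Thus, to compare $n_F$ with $s_F$, one has to bound the logarithm of a
normalized Fourier series with random signs, uniformly in its coefficients.
This is the main difficulty, since at a given point such a series may vanish
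with positive probability. The required bound is Theorem~\ref{thm3} below.
Theorems~\ref{thm1} and~\ref{thm2} are those of~\cite{NNS2}, with the same
numbers.

\subsection{The number of zeroes in large disks}

A set $E\subset[1,\infty)$ is said to have finite logarithmic length if
$\int_E r^{-1}\dd r<\infty$.

\begin{theorem}\label{thm1}
The sequence $\{|a_k|\}$ determines a set $E\subset[1,\infty)$ of finite
logarithmic length with the following properties.

\smallskip\noindent{\rm (i)} Almost surely, there is $r_0(\omega)\in[1,\infty)$
such that
\[
|n_F(r)-s_F(r)|\le C(\gamma)\,s_F(r)^\gamma
\]
whenever $r\ge r_0(\omega)$, $r\notin E$, and $\gamma>\frac12$.

\smallskip\noindent{\rm (ii)} If $r\ge1$, $r\notin E$, and $\gamma>\frac12$, then
\[
\cE|n_F(r)-s_F(r)|\le C(\gamma)\,s_F(r)^\gamma .
\]
\end{theorem}

\subsection{The arguments of zeroes}

By a \emph{weight} we mean a $C^2$-function $\phi\colon\bT\to[0,1]$. Let
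$n_F(r,\phi)$ be the sum of $\phi(\arg\zeta)$ over the zeroes $\zeta$ of $F$
with $0<|\zeta|\le r$.

\begin{theorem}\label{thm2}
The sequence $\{|a_k|\}$ determines a set $E\subset[1,\infty)$ of finite
logarithmic length with the following properties.

\smallskip\noindent{\rm (i)} Almost surely, there is $r_0(\omega)\in[1,\infty)$
such that
\[
|n_F(r,\phi)-\cE n_F(r,\phi)|\le
C(\gamma,q)\,(1+\|\phi''\|_q)\,\bigl(s_F(r)^\gamma+\log^\gamma r\bigr)
\]
whenever $r\ge r_0(\omega)$, $r\notin E$, $\phi$ is a weight, $\gamma>\frac12$,
and $q>1$.

\smallskip\noindent{\rm (ii)} If $r\ge1$, $r\notin E$, $\phi$ is a weight,
$\gamma>\frac12$, and $q>1$, then
\[
\cE|n_F(r,\phi)-\avg{\phi}s_F(r)|\le
C(\gamma,q)\,(1+\|\phi''\|_q)\,\bigl(s_F(r)^\gamma+\log r\bigr).
\]
\end{theorem}

The radius $r_0(\omega)$ does not depend on $\phi$, $\gamma$ or $q$.
In~\cite{NNS2}, the last factor in each of these two bounds contains an
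additional positive summand depending on $\{|a_k|\}$. We dispose of it by
including a bounded interval in $E$.

\subsection{Logarithmic integrability with the sharp exponent}

Let $\mu=\cP\times m$.

\begin{theorem}\label{thm3}
Let $f(\theta)=\sum_{k\in\bZ}\xi_kb_ke^{\ii k\theta}$, where the $\xi_k$ are
independent equiprobable signs and $\sum_k|b_k|^2=1$. Then, with absolute
constants $C,c>0$,
\[
\mu\bigl\{\bigl|\log|f|\bigr|>\la\bigr\}\le Ce^{-c\sqrt\la}\quad(\la>0),
\qquad
\int\bigl|\log|f|\bigr|^p\dd\mu\le(Cp)^{2p}\quad(p\ge1).
\]
\end{theorem}

Here is the idea. Suppose that $N$ of the coefficients are not too small. Then,
for most $\theta$, the $2^N$ choices of their signs produce well separated
values of $f(\theta)$, because the difference of two such values is a
trigonometric polynomial with at most $N$ terms. So at most one of these
choices makes $f(\theta)$ very small. If there are fewer than $N$ such
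coefficients, then either $f$ is itself close to a polynomial with few terms,
or its tiny terms have enough variance to spread out the distribution of
$f(\theta)$.

\subsection{Relation to earlier work}

Nazarov, Nishry and Sodin~\cite[Corollary~1.2]{NNS1} proved the moment bound of
Theorem~\ref{thm3} with $(Cp)^{6p}$ in place of $(Cp)^{2p}$, and it continues to
be used in that form; see, for instance, \cite[Theorem~3.4]{Kawada}. Their
proof goes through the theory of vector-valued functions with almost linearly
dependent small shifts, local approximation by exponential sums, and an
iterated spreading lemma. None of this is needed here. They also treat
$\log|f-b|$ for a small random constant $b$. That extension plays no part in
Theorems~\ref{thm1} and~\ref{thm2}, and we do not reprove it.

The closest precedent for our counting argument is due to Nguyen and
Vu~\cite[Lemma~9.2]{NV}. Given many coefficients bounded from below, they
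combine the Tur\'an--Nazarov lemma with a Hal\'asz-type inequality to find a
point where a random trigonometric sum is unlikely to be small. Related
arguments appear in~\cite{ANP}, \cite[Appendix~B]{BBS}
and~\cite[Section~4]{Yakir}. What we add is to separate all $2^N$ sign patterns
at once, and to complete this case by two others so that every sequence of
coefficients is covered. Our Lemma~\ref{lem:sparse} is a weak form of Nazarov's
version of Tur\'an's lemma~\cite{Nazarov}. Its short proof, by induction
through the derivative, uses ideas from~\cite{Nazarov} and from
Lawton~\cite{Lawton}; see also Dobrowolski~\cite{Dobrowolski}. The tiny terms
are handled by Esseen's method~\cite{Esseen}.

In passing from Theorem~\ref{thm3} to the zeroes, we keep several ideas
of~\cite{NNS2}: the weighted Jensen formula, the radii at which $s_F=k^2$, and
the use of the central terms of the series to gain independence in a radial
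integral. In particular, Section~\ref{sec:thm1} is essentially their argument.
The proof of Theorem~\ref{thm2} becomes shorter for two reasons. First, the
increments of $n_F(r,\phi)$ are dominated by those of $n_F(r)$, so a single
inequality, with the exceptional set of Theorem~\ref{thm1}, gives both parts.
Second, we take the products $\xi_k\xi_{k+1}$ as the independent variables,
which makes the division into fast and slow intervals in~\cite{NNS2}
unnecessary. The expansion in conditional expectations that we then use is a
standard device for weakly dependent processes; cf.~\cite{Ibragimov}.

\subsection{An example}

It was shown in~\cite{NNS1} that the exponent cannot be lowered below $2$. To
see this, take $b_k=\binom Nk\binom{2N}N^{-1/2}$ for $0\le k\le N$. With
probability $2^{-N}$ the signs alternate, and then
$|f(\theta)|\le|1-e^{\ii\theta}|^N\le|\theta|^N$. Hence $\log|f|<-N^2$ on a set of
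$\mu$-measure at least $(2e)^{-N}/\pi$. So both bounds of Theorem~\ref{thm3} are
sharp up to the values of the constants.

\section{Preliminaries}

\subsection{Notation}
We work with the variable $t=\log r$.
\begin{itemize}
\item[$\diamond$] $n(t)=n_F(e^t)$, $n(t,\phi)=n_F(e^t,\phi)$, and
$s(t)=s_F(e^t)$.

\smallskip
\item[$\diamond$] $f_t(\theta)=F(e^{t+\ii\theta})/\sigma_F(e^t)$,
$X_t=\log|f_t|$, and $V_t=\int_{-\infty}^tX_x\dd x$.

\smallskip
\item[$\diamond$] For a function $W$ on $\Omega\times\bT$, the quantities
$\avg W$ and $\|W\|_p$ are taken in $\theta$, so they are random. We put
$\tn W_p=(\cE\|W\|_p^p)^{1/p}$ and $\overline W=W-\cE W$.

\smallskip
\item[$\diamond$] The constants $C$, $c$ are absolute, while $C(p)$,
$C(\gamma,q)$, etc.\ depend only on the parameters shown. They need not be the
same at each occurrence.
\end{itemize}

\subsection{Normalization}
It is enough to prove Theorems~\ref{thm1} and~\ref{thm2} when
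\begin{equation}\label{eq:norm}
a_0=1,\qquad\sum_{k\ge1}|a_k|\le\tfrac12 .
\end{equation}
Indeed, let $a_\ell$ be the first non-zero coefficient. For a small $\kappa>0$,
the series $G(z)=F(\kappa z)/(a_\ell\kappa^\ell z^\ell)$
satisfies~\eqref{eq:norm}, and
\[
n_F(r)=n_G(r/\kappa)+\ell,\quad s_F(r)=s_G(r/\kappa)+\ell,\quad
n_F(r,\phi)=n_G(r/\kappa,\phi).
\]
The function $s_F$ increases, since $\log\sigma_F$ is convex in $\log r$, and it
is unbounded, since $F$ is not a polynomial. So $\ell+1\le s_F(r)^{1/2}$ and
$0\le\log(r/\kappa)\le2\log r$ for large $r$. Hence the theorems for $G$ imply
those for $F$, once the exceptional set is rescaled and a bounded interval is
added to it.

Assume~\eqref{eq:norm} from now on. Then $s(t)$ increases continuously from $0$
to $\infty$ on $\bR$. For $t\le0$, both $|F(e^{t+\ii\theta})|$ and
$\sigma_F(e^t)$ differ from $1$ by at most $\frac12e^t$, and therefore
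\begin{equation}\label{eq:small}
n(t)=0,\qquad|X_t|\le2e^t,\qquad|V_t|\le2e^t\qquad(t\le0).
\end{equation}

\subsection{Main tools}
Theorem~\ref{thm3}, which is proved in the next section, gives
\begin{equation}\label{eq:X}
\tn{X_t}_p\le C(p),\qquad t\in\bR,\quad p\ge1 .
\end{equation}
The second tool is a weighted Jensen formula; cf.~\cite[Lemma~2]{NNS2}.

\begin{lemma}\label{lem:jensen}
For every weight $\phi$ and all $a<b$,
\[
\int_a^b\bigl[n(t,\phi)-\avg\phi s(t)-\avg{\phi''V_t}\bigr]\dd t
=\avg{\phi\,(X_b-X_a)} .
\]
\end{lemma}

\begin{proof}
Let $u_t(\theta)=\log|F(e^{t+\ii\theta})|$. On the cylinder $\bR\times\bT$, the
distribution $\frac1{2\pi}\Delta u$ is the counting measure of the zeroes.
Integrating against $\phi(\theta)$, we get
\[
\frac{{\rm d}^2}{{\rm d}t^2}\avg{\phi u_t}+\avg{\phi''u_t}
=\frac{\rm d}{{\rm d}t}\,n(t,\phi)
\]
in the sense of distributions on $\bR$. Substitute
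$u_t=X_t+\log\sigma_F(e^t)$, use $\avg{\phi''}=0$, and integrate once:
\[
\frac{\rm d}{{\rm d}t}\avg{\phi X_t}
=n(t,\phi)-\avg\phi s(t)-\avg{\phi''V_t}+\beta ,
\]
where $\beta$ does not depend on $t$. The function $t\mapsto\avg{\phi X_t}$ is
continuous, because $u$ has only isolated logarithmic singularities. This gives
the lemma with an extra term $\beta(b-a)$. Letting $a\to-\infty$ with $b=a+1$
and using~\eqref{eq:small}, we see that $\beta=0$.
\end{proof}

The third tool converts moment bounds into almost sure bounds, for all
exponents simultaneously.

\begin{lemma}\label{lem:as}
Let $W_k$ be functions on $\Omega\times\bT$, and let $B_p$ be positive numbers
such that $\tn{W_k}_p\le B_p$ for all $k$ and all integers $p\ge2$. Then, almost
surely, there is $k_0(\omega)$ such that
\[
\|W_k\|_p\le2B_p\,k^{2/p}\qquad
\text{for all $k\ge k_0(\omega)$ and all integers $p\ge2$}.
\]
\end{lemma}

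\begin{proof}
The series $\sum_k\sum_pk^{-2}\bigl(\|W_k\|_p/(2B_p)\bigr)^p$ has expectation at
most $\sum_kk^{-2}\sum_p2^{-p}<\infty$. So, almost surely, the inner sum is less
than $1$ for all large $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

\subsection{Polynomials with few terms}
For a trigonometric polynomial $P(\theta)=\sum_kc_ke^{\ii k\theta}$, put
$\|P\|_{\rm A}=\sum_k|c_k|$.

\begin{lemma}\label{lem:sparse}
If $P$ has at most $N$ terms and $0<h\le1$, then
\[
m\bigl\{|P|<h^N\|P\|_{\rm A}\bigr\}\le3Nh .
\]
\end{lemma}

\begin{proof}
We use induction on $N$. If $P$ has at most one term, the set is empty.
Otherwise, we may assume that $\|P\|_{\rm A}=1$, that the lowest frequency of
$P$ is $0$, and that the highest one is $d\ge1$. Since
$\sum k|c_k|+\sum(d-k)|c_k|=d$, we may also assume that
$\|P'\|_{\rm A}\ge d/2$, replacing $P(\theta)$ by $e^{\ii d\theta}P(-\theta)$ if
necessary. The derivative has at most $N-1$ terms, so
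\[
m\bigl\{|P'|<\tfrac d2h^{N-1}\bigr\}\le3(N-1)h .
\]
Let $g$ be the real or the imaginary part of $P$. The circle splits into at
most $2d$ arcs on which $g$ is monotone, and each arc contributes at most
$2h^N$ to $\int_{\{|g|<h^N\}}|g'|\dd\theta$. Adding the two parts, we get
$\int_{\{|P|<h^N\}}|P'|\dd m\le4dh^N/\pi$, whence
\[
m\bigl\{|P|<h^N,\ |P'|\ge\tfrac d2h^{N-1}\bigr\}\le8h/\pi<3h .
\]
The sum of the two displayed bounds is at most $3Nh$.
\end{proof}

\subsection{Small values of $f$}
Fix an integer $N\ge1$ and put $\e=8^{-N^2}$. By Lemma~\ref{lem:sparse} with
$h=8^{-N}$, every $P$ with at most $N$ terms satisfies
\begin{equation}\label{eq:sparse}
m\bigl\{|P|<\e\|P\|_{\rm A}\bigr\}\le3N8^{-N}.
\end{equation}
We claim that
\begin{equation}\label{eq:ball}
\mu\bigl\{|f|<\e^4\bigr\}\le C2^{-N}.
\end{equation}
Let $S=\{k\colon|b_k|>\e^3\}$ and
$\rho=\bigl(\sum_{k\notin S}|b_k|^2\bigr)^{1/2}$. There are three cases.

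\subsubsection{The case $\#S\ge N$}
Choose a subset $S_0\subset S$ with $N$ elements. For each non-zero
$v\in\{-1,0,1\}^{S_0}$, the polynomial
$P_v(\theta)=\sum_{k\in S_0}v_kb_ke^{\ii k\theta}$ has $\|P_v\|_{\rm A}>\e^3$.
By~\eqref{eq:sparse}, outside a set of $\theta$'s of measure at most
$3^N\cdot3N8^{-N}\le C2^{-N}$, we have $|P_v(\theta)|\ge\e^4$ for all these $v$.

Fix such a $\theta$ and the signs $\xi_k$ with $k\notin S_0$. Two distinct
choices of the remaining $N$ signs give values of $f(\theta)$ that differ by
$2P_v(\theta)$ for some $v\ne0$. Hence at most one of the $2^N$ choices gives
$|f(\theta)|<\e^4$, and~\eqref{eq:ball} follows by Fubini's theorem.

\subsubsection{The case $\#S<N$, $\rho\le\e^2$}
Let $P(\theta)=\sum_{k\in S}\xi_kb_ke^{\ii k\theta}$, so that
$\|P\|_{\rm A}\ge(1-\rho^2)^{1/2}\ge\frac12$. If $|f|<\e^4$, then $|P|<\e/2$ or
$|f-P|>\e/4$. We apply~\eqref{eq:sparse}, for each choice of the signs, to the
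first possibility, and Chebyshev's inequality to the second. This gives
\[
\mu\bigl\{|f|<\e^4\bigr\}\le3N8^{-N}+16\rho^2/\e^2\le3N8^{-N}+16\e^2\le C2^{-N}.
\]

\subsubsection{The case $\rho>\e^2$}
Fix $\theta$. Either the real or the imaginary part of $\e^{-3}f(\theta)$ has
the form $Y=\sum_k\xi_kx_k$, with real $x_k$ such that
\[
|x_k|\le1\ \text{ for }k\notin S,\qquad
\sum_{k\notin S}x_k^2\ge\frac{\rho^2}{2\e^6}\ge\frac1{2\e^2}.
\]
The function
$K(y)=\int_{-1}^1(1-|u|)e^{\ii uy}\dd u=\bigl(\frac{\sin(y/2)}{y/2}\bigr)^2$ is
non-negative and exceeds $\frac12$ on $[-1,1]$. Since $|\cos x|\le e^{-x^2/2}$
for $|x|\le1$,
\[
\cP\{|Y|\le1\}\le2\,\cE K(Y)\le2\int_{-1}^1\prod_{k\notin S}|\cos(ux_k)|\dd u
\le2\int_\bR e^{-u^2/(4\e^2)}\dd u=4\sqrt\pi\,\e .
\]
As $|f(\theta)|<\e^4$ implies $|Y|\le1$, integration in $\theta$ completes the
proof of~\eqref{eq:ball}.

\subsection{Completing the proof}
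We have $\e^4>e^{-9N^2}$. So, for $\la\ge9$, estimate~\eqref{eq:ball} with
$N=\lfloor\sqrt\la/3\rfloor$ gives $\mu\{\log|f|<-\la\}\le Ce^{-c\sqrt\la}$.
Also, $\mu\{\log|f|>\la\}\le e^{-2\la}$, because $\int|f|^2\dd\mu=1$. This proves
the first bound of the theorem, the range $\la<9$ being trivial. The second
bound follows from
\[
\int_0^\infty p\la^{p-1}e^{-c\sqrt\la}\dd\la=c^{-2p}\,\Gamma(2p+1)\le(Cp)^{2p}.
\]
Theorem~\ref{thm3} is proved. \hfill$\Box$

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

\subsection{The exceptional set}
Define $t_k$ by $s(t_k)=k^2$, and fix $k_1\ge3$ with $t_{k_1}\ge1$. For
$k\ge k_1$, put
\[
\delta_k=\frac1{k\log^2k}\le1,\qquad I_k=[t_k,\,t_k+\delta_k],\qquad
J_k=[t_{k+1}-\delta_k,\,t_{k+1}].
\]
Let $E$ consist of all $e^t$ with
$t\in[0,t_{k_1}]\cup\bigcup_{k\ge k_1}(I_k\cup J_k)$. Its logarithmic length is
finite, since $\sum\delta_k<\infty$.

Let $Z_k$ be the sum of $|X_x|$ over the four endpoints $x$ of $I_k$ and $J_k$,
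and put
\[
R_k=2k+1+\delta_k^{-1}\|Z_k\|_1 .
\]
By~\eqref{eq:X}, $\cE R_k\le Ck\log^2k$. By~\eqref{eq:X} and
Lemma~\ref{lem:as}, almost surely, $R_k\le C(p)k^{1+2/p}\log^2k$ for all
$k\ge k_0(\omega)$ and all integers $p\ge2$. Choosing $p$ with $1+2/p<2\gamma$,
we obtain, for all $\gamma>\frac12$ at once,
\begin{equation}\label{eq:R}
\cE R_k\le C(\gamma)k^{2\gamma}\quad(k\ge k_1),\qquad
R_k\le C(\gamma)k^{2\gamma}\quad(k\ge k_0(\omega)).
\end{equation}

\subsection{Comparison of $n$ with $s$}\label{subsec:compare}
Let $r=e^t\in[1,\infty)\setminus E$. There is a unique $k\ge k_1$ with
$t_k+\delta_k<t<t_{k+1}-\delta_k$, and $k\to\infty$ as $r\to\infty$. On
$I_k\cup\{t\}\cup J_k$, the function $s$ takes values in $[k^2,(k+1)^2]$. The
monotonicity of $n$ and Lemma~\ref{lem:jensen} with $\phi\equiv1$ give
\begin{align*}
n(t)&\ge\frac1{\delta_k}\int_{I_k}n(x)\dd x
\ge k^2-\frac{\|X_{t_k}\|_1+\|X_{t_k+\delta_k}\|_1}{\delta_k},\\
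n(t)&\le\frac1{\delta_k}\int_{J_k}n(x)\dd x
\le(k+1)^2+\frac{\|X_{t_{k+1}-\delta_k}\|_1+\|X_{t_{k+1}}\|_1}{\delta_k}.
\end{align*}
The two expressions on the right are the endpoints of an interval of length
$R_k$. This interval contains $n(t)$, $s(t)$, and the mean of $n$ over $I_k$.
Therefore,
\begin{equation}\label{eq:n}
|n(t)-s(t)|\le R_k,\qquad
\frac1{\delta_k}\int_{I_k}\bigl[n(t)-n(x)\bigr]\dd x\le R_k .
\end{equation}
Since $k^2\le s(t)$, both parts of Theorem~\ref{thm1} follow from~\eqref{eq:R}
and the first of these inequalities. \hfill$\Box$

\section{A lemma on radial integrals}

By~\eqref{eq:small}, \eqref{eq:X} and Minkowski's inequality,
\begin{equation}\label{eq:V}
\tn{V_T}_p\le C(p)\,T,\qquad T\ge1 .
\end{equation}
After centering, there is square-root cancellation.

\begin{lemma}\label{lem:radial}
For $p\ge2$ and $T\ge1$, we have $\tn{\overline V_T}_p\le C(p)\sqrt T$.
\end{lemma}

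We use the Marcinkiewicz--Zygmund inequality~\cite{MZ} in the following form:
if $Y_1,\dots,Y_L$ are independent real random variables with mean zero and
$p\ge2$, then
\begin{equation}\label{eq:MZ}
\cE\Bigl|\sum_{\ell=1}^LY_\ell\Bigr|^p
\le C(p)\,L^{p/2-1}\sum_{\ell=1}^L\cE|Y_\ell|^p .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
Let $\nu(t)$ be the largest index $k$ that maximizes $|a_k|e^{kt}$. This is a
non-decreasing function of $t$. The products $\eta_k=\xi_k\xi_{k+1}$, $k\ge0$,
are independent. For integers $j\ge0$, let $\cF_{t,j}$ be the finite
$\sigma$-algebra generated by
\[
\bigl\{\eta_k\colon\ \nu(t-j)\le k<\nu(t+j)\bigr\},
\]
and let $X_{t,j}(\theta)=\cE\bigl[X_t(\theta)\mid\cF_{t,j}\bigr]$. In
particular, $X_{t,0}=\cE X_t$. We first show that
\begin{equation}\label{eq:approx}
\tn{X_t-X_{t,j}}_p\le C(p)\,j^{-2},\qquad j\ge1 .
\end{equation}

Write $\nu_\pm=\nu(t\pm j)$, and let $P$ be the sum of the terms of $f_t$ with
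$\nu_-\le k\le\nu_+$. Since $\xi_{\nu_-}\xi_k=\eta_{\nu_-}\cdots\eta_{k-1}$, the
modulus $|P|=|\xi_{\nu_-}P|$ is $\cF_{t,j}$-measurable. By the definition of
$\nu_\pm$,
\[
|a_k|e^{kt}\le|a_{\nu_\pm}|e^{\nu_\pm t}\,e^{\mp j(k-\nu_\pm)}
\le\sigma_F(e^t)\,e^{\mp j(k-\nu_\pm)} .
\]
Summing over $k>\nu_+$ and over $k<\nu_-$, we get
$|f_t-P|\le2/(e^j-1)\le4e^{-j}$. Hence the $\cF_{t,j}$-measurable function
$Y=\log(|P|+4e^{-j})$ satisfies
\[
0\le Y-X_t\le\log\bigl(1+8e^{-j-X_t}\bigr)\le Cj^{-2}\bigl(1+|X_t|^3\bigr).
\]
For the last step, note that the logarithm is at most $8e^{-j/2}$ if
$|X_t|\le j/2$, and at most $\log9+|X_t|\le24j^{-2}|X_t|^3$ otherwise.
Conditional expectation is a contraction in $L^p$, so
$\tn{X_t-X_{t,j}}_p\le2\tn{X_t-Y}_p$. Now~\eqref{eq:approx} follows
from~\eqref{eq:X} with the exponent $3p$.

Put $D_{t,j}=X_{t,j}-X_{t,j-1}$ for $j\ge1$. This function is
$\cF_{t,j}$-measurable and has expectation zero. By~\eqref{eq:approx}
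and~\eqref{eq:X},
\[
\tn{D_{t,j}}_p\le C(p)\,j^{-2},\qquad\overline X_t=\sum_{j\ge1}D_{t,j},
\]
and the series converges in $L^p(\mu)$ uniformly in $t$. Fix $j$. For
$0\le x<2j$, let $L(x)$ be the number of integers $\ell\ge0$ with
$x+2j\ell\le T$. Then
\[
\int_0^TD_{t,j}\dd t=\int_0^{2j}\sum_{0\le\ell<L(x)}D_{x+2j\ell,\,j}\dd x,
\qquad\int_0^{2j}L(x)\dd x=T .
\]
For fixed $x$ and $\theta$, the terms of the sum depend on disjoint sets of the
$\eta_k$'s, so they are independent. Integrating~\eqref{eq:MZ} in $\theta$, we
bound the $L^p(\mu)$-norm of the sum by $C(p)j^{-2}\sqrt{L(x)}$. By the
Minkowski and Cauchy--Schwarz inequalities,
\[
\tn{\textstyle\int_0^TD_{t,j}\dd t}_p
\le C(p)\,j^{-2}\int_0^{2j}\sqrt{L(x)}\dd x\le C(p)\,j^{-2}\sqrt{2jT}.
\]
Summation over $j$ gives $\tn{\int_0^T\overline X_t\dd t}_p\le C(p)\sqrt T$.
Finally, $|\overline V_0|\le4$ by~\eqref{eq:small}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

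We keep the set $E$ and the notation of Section~\ref{sec:thm1}, and put
\[
U_k=\frac1{\delta_k}\int_{I_k}V_x\dd x .
\]
Given $\gamma>\frac12$ and $q>1$, let $p=p(\gamma,q)\ge2$ be an integer with
$\frac1p+\frac1q\le1$ and $\frac12+\frac1p\le\gamma$.

\subsection{The basic inequality}
Let $r=e^t$ and $k$ be as in Section~\ref{subsec:compare}. Apply
Lemma~\ref{lem:jensen} on $I_k$. Since $0\le\phi\le1$, and $s$ differs from
$s(t)$ by at most $2k+1$ on $I_k$, we get
\[
\Bigl|\frac1{\delta_k}\int_{I_k}n(x,\phi)\dd x-\avg\phi s(t)-\avg{\phi''U_k}\Bigr|
\le R_k .
\]
For $x\in I_k$, we have $0\le n(t,\phi)-n(x,\phi)\le n(t)-n(x)$. So, by the
second inequality in~\eqref{eq:n}, the mean of $n(x,\phi)$ over $I_k$ is within
$R_k$ of $n(t,\phi)$. Thus, for every $\omega$ and every weight $\phi$,
\begin{equation}\label{eq:basic}
\bigl|n(t,\phi)-\avg\phi s(t)-\avg{\phi''U_k}\bigr|\le2R_k .
\end{equation}

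\subsection{The estimate in the mean}
Since $I_k\subset[1,t]$, estimate~\eqref{eq:V} gives $\tn{U_k}_p\le C(p)t$.
By~\eqref{eq:basic}, H\"older's inequality and~\eqref{eq:R},
\[
\cE\bigl|n(t,\phi)-\avg\phi s(t)\bigr|
\le2\,\cE R_k+\|\phi''\|_q\,\tn{U_k}_p
\le C(\gamma)\,s(t)^\gamma+C(p)\,\|\phi''\|_q\,t .
\]
This is part (ii).

\subsection{The almost sure estimate}
Subtracting from the expression in~\eqref{eq:basic} its expectation, we obtain
\begin{equation}\label{eq:final}
\bigl|n(t,\phi)-\cE n(t,\phi)\bigr|
\le2R_k+2\,\cE R_k+\|\phi''\|_q\,\|\overline U_k\|_p .
\end{equation}
Since $I_k\subset[1,2t_k]$, Lemma~\ref{lem:radial} shows that the functions
$W_k=\overline U_k/\sqrt{t_k}$ satisfy the assumption of Lemma~\ref{lem:as},
with $B_p=C(p)$. They do not involve $\phi$, $\gamma$ or $q$. Hence, almost
surely, we can increase $k_0(\omega)$, independently of $\phi$, $\gamma$ and
$q$, so that for $k\ge k_0(\omega)$
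\[
\|\overline U_k\|_p\le C(p)\sqrt{t_k}\,k^{2/p}\le C(p)\,t^{1/2}s(t)^{1/p}
\le C(p)\bigl(t^\gamma+s(t)^\gamma\bigr).
\]
The last step uses $t\ge1$, $s(t)\ge1$ and $\frac12+\frac1p\le\gamma$. For the
same $k$, the first two terms on the right of~\eqref{eq:final} are at most
$C(\gamma)s(t)^\gamma$, by~\eqref{eq:R}. This proves part (i) with
$r_0(\omega)=\exp t_{k_0(\omega)}$, and with it Theorem~\ref{thm2}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ANP} {\sc J. Angst, O. Nguyen, G. Poly},
Roots of random trigonometric polynomials with general dependent coefficients.
{\tt arXiv:2409.15057}.

\bibitem{BBS} {\sc J. Benatar, A. Borichev, M. Sodin},
Zero distribution of power series and binary correlation of coefficients.
{\tt arXiv:2104.04812}.

\bibitem{Dobrowolski} {\sc E. Dobrowolski},
A note on Lawton's theorem. Canad. Math. Bull. {\bf 60} (2017), 484--489.

\bibitem{Esseen} {\sc C.-G. Esseen},
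On the Kolmogorov--Rogozin inequality for the concentration function.
Z. Wahrsch. Verw. Gebiete {\bf 5} (1966), 210--216.

\bibitem{Ibragimov} {\sc I. A. Ibragimov},
Some limit theorems for stationary processes.
Theory Probab. Appl. {\bf 7} (1962), 349--382.

\bibitem{Kawada} {\sc S. Kawada},
Universal radial laws for random polynomials: Erd\H{o}s Problem \#522 and
non-universal fluctuations. {\tt arXiv:2610.11324}.

\bibitem{Lawton} {\sc W. M. Lawton},
A problem of Boyd concerning geometric means of polynomials.
J. Number Theory {\bf 16} (1983), 356--362.

\bibitem{LO} {\sc J. E. Littlewood, A. C. Offord},
On the distribution of zeros and $a$-values of a random integral function (II).
Ann. of Math. (2) {\bf 49} (1948), 885--952; errata {\bf 50} (1949), 990--991.

\bibitem{MZ} {\sc J. Marcinkiewicz, A. Zygmund},
Sur les fonctions ind\'ependantes. Fund. Math. {\bf 29} (1937), 60--90.

\bibitem{Nazarov} {\sc F. Nazarov},
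Local estimates for exponential polynomials and their applications to
inequalities of the uncertainty principle type.
Algebra i Analiz {\bf 5:4} (1993), 3--66.

\bibitem{NNS1} {\sc F. Nazarov, A. Nishry, M. Sodin},
Log-integrability of Rademacher Fourier series, with applications to random
analytic functions. Algebra i Analiz {\bf 25:3} (2013), 147--184;
St. Petersburg Math. J. {\bf 25} (2014), 467--494. {\tt arXiv:1301.0529}.

\bibitem{NNS2} {\sc F. Nazarov, A. Nishry, M. Sodin},
Distribution of zeroes of Rademacher Taylor series. {\tt arXiv:1507.02340}.

\bibitem{NV} {\sc O. Nguyen, V. Vu},
Roots of random functions: a framework for local universality.
{\tt arXiv:1711.03615}.

\bibitem{Yakir} {\sc O. Yakir},
Approximately half of the roots of a random Littlewood polynomial are inside
the disk. {\tt arXiv:2011.06234}.

\end{thebibliography}

\end{document}
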